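# Universal relaxation of pulled fronts at and near a degenerate saddle point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulled fronts approach their asymptotic speed through the universal $1/t$ and $1/t^{3/2}$ terms found by Ebert and van Saarloos. That law and its later refinements require a positive diffusion coefficient $D$ in the leading edge. We prove a law without this restriction, for parabolic equations of any order with cubic saturation and for generic steep data of any size. At a saddle point of multiplicity $m$, the coefficient $3/2$ of the $1/t$ term becomes $(m+1)/m$. Near $m=3$ we obtain both relaxation terms uniformly in $D\ge0$. An Airy function interpolates between $4/3$ and $3/2$, and the $t^{-3/2}$ term turns into a universal $t^{-4/3}\ln t$ term. This covers the extended Fisher–Kolmogorov equation up to and including its critical point.

---

Suppose that a localized disturbance invades an unstable state and that the nonlinearity only saturates its growth. The resulting front is "pulled": its speed $v^*$ and spatial decay rate $\Lambda$ are fixed by a saddle point of the linear dispersion relation. Ebert and van Saarloos [1,2] found by matched asymptotics that its position $v^*t+X(t)$ obeys

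$$\dot X=-\frac{3}{2\Lambda t}\Big(1-\frac{\sqrt\pi}{\Lambda\sqrt{Dt}}\Big)+\dots,\tag{1}$$

where $D$ is the diffusion coefficient at the saddle. For the Fisher–KPP equation, the first term is Bramson's theorem [3], and the second was proved for the position in [4]. The next term in $X$, of order $t^{-1}\ln t$, was derived in [5] and proved in [6]. For equations of higher order, Avery and Scheel [7] proved the leading logarithmic delay for an open set of steep data. Their spectral hypotheses were verified for a small fourth-order term in [8]; see [9] for a review. All these results assume $D>0$. In this paper we determine the relaxation when $D$ is small or zero.

The question already arises in the second example of [1], the extended Fisher–Kolmogorov (EFK) equation

$$\partial_t\phi=\partial_x^2\phi-\gamma\partial_x^4\phi+\phi-\phi^3 .\tag{2}$$

Here $D=\sqrt{1-12\gamma}$ vanishes at $\gamma=1/12$, where uniformly translating fronts give way to pattern forming ones [10]. The second term of (1) diverges there, and we show that the first term changes too. The closest precedent known to us is the delay $(1+1/\alpha)\ln t$ of branching random walks with heavy tails of index $1<\alpha<2$ [11]. Our exponents correspond to $\alpha>2$, which no random walk can produce.

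Our analysis is rigorous and builds on four earlier ideas: the view of the front as an absorbing wall [1,12], the weighted energy inequality of Collet and Eckmann as presented in [13], the integral identity of Berestycki, Brunet and Derrida [5], and the Wiener–Hopf factorization of fluctuation theory [14].

We consider

$$\partial_t\phi=P(\partial_x)\phi-\phi^3,\tag{3}$$

with $P$ a real polynomial of degree $2n$. For $\Lambda>0$, the substitution $y=x-v^*t$, $u=e^{\Lambda y}\phi$ gives

$$\partial_tu=A(\partial_y)u-S,\qquad S=\phi^2u,\qquad A(\nu)=P(\nu-\Lambda)+v^*(\nu-\Lambda).\tag{4}$$

We assume only that there is a dominant real saddle, that is, for some $v^*$, $\Lambda$ and $c>0$,

$$\operatorname{Re}A(ik)\le-ck^{2n}\quad(k\in\mathbb R),\qquad A(\nu)=a_m\nu^m+O(\nu^{m+1}),\quad a_m\neq0,\quad m\ge2 .\tag{5}$$

Since $A$ can be prescribed freely, every multiplicity $m$ occurs. Let $q$ be the number of roots of $a_m\nu^m=1$ with positive real part, so that $q=m/2$ or $q=(m\pm1)/2$.

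For Eq. (2) with $0<\gamma\le1/12$, one has $\Lambda^2=(1-D)/6\gamma$, $v^*=2\Lambda-4\gamma\Lambda^3$ and $A=D\nu^2+4\gamma\Lambda\nu^3-\gamma\nu^4$. Thus (5) holds with $q=1$, and $m=3$ at $\gamma=1/12$.

We call $\phi_0$ *steep* if it is bounded with all its derivatives and $u_0=e^{\Lambda x}\phi_0$ is a Schwartz function. The corresponding seminorms define the topology. Any bounded datum that is $O(e^{-\lambda x})$ with $\lambda>\Lambda$ becomes steep at once. Our results are expressed through the Green's function of the linearized equation,

$$G(t)=\frac1{2\pi}\int e^{tA(ik)}dk,\qquad K(t)=\frac{G(t)}{t}.\tag{6}$$

We say that $X(t)$ *tracks* the profile $\pm\phi^*$ *with accuracy* $r(t)$ if, for all $\eta>0$, all $\xi_0$ and large $t$,

$$\sup_{\xi\ge\xi_0}|\phi(v^*t+X+\xi,t)\mp\phi^*(\xi)|\le Ct^{\eta}r(t),\qquad |v_h-v^*-\dot X|\le Ct^{\eta-1}r(t).\tag{7}$$

Here $v_h$ is the velocity of the point of constant height $h=\pm\phi^*(\xi_h)$ near any given $\xi_h$ with $\phi^{*\prime}(\xi_h)\ne0$.

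**Theorem 1.** *Assume (5). There are a bounded solution $\phi^*(x-v^*t)$ of (3), with $\phi^*(\xi)\sim C_*\xi^{m-q}e^{-\Lambda\xi}$ as $\xi\to\infty$ and $C_*>0$, and a continuous functional $M$ of the steep data, with the following properties. If $M\ne0$, then*

$$X(t)=\Lambda^{-1}\ln\big(|M|K(t)\big)$$

*tracks $\operatorname{sgn}(M)\phi^*$ with accuracy $t^{-1/m}$. In particular,*

$$v_h=v^*-\frac{m+1}{m\Lambda t}+O(t^{\eta-1-1/m}).\tag{8}$$

*The data with $M\neq0$ form an open dense set. If $q\le m/2$, this set contains $\delta\phi_0$ for all small $\delta>0$, whenever $\phi_0\in C_c^\infty$ and $\int e^{\Lambda x}\phi_0\,dx\ne0$.*

For the crossover, consider a compact family of triples $(P,v^*,\Lambda)$ with the same $n$ and $c$ in (5), such that $A=D\nu^2+a\nu^3+O(\nu^4)$ with $D\ge0$ and $a>0$. An example is Eq. (2) with $\gamma_0\le\gamma\le1/12$, for any $\gamma_0>0$. Put

$$\ell=t^{1/3}+\sqrt{Dt},\qquad \beta=\frac{Dt}{(3at)^{2/3}},\qquad K_0(t)=\frac{e^{2\beta^3/3}\operatorname{Ai}(\beta^2)}{t\,(3at)^{1/3}},\tag{9}$$

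and define a finite-part convolution by

$$(f\diamond g)(t)=\int_0^{t/2}f(\tau)[g(t-\tau)-g(t)]\,d\tau-g(t)\int_{t/2}^\infty f\,d\tau+(f\leftrightarrow g).\tag{10}$$

**Theorem 2.** *For such a family and $M\ne0$, there is a constant $B$, depending on the equation and the data, such that*

$$\Lambda X=\ln(|M|K)+\frac{K_0\diamond\big[K_0\,(B-\Lambda^{-1}\ln K_0)\big]}{K_0}\tag{11}$$

*tracks $\operatorname{sgn}(M)\phi^*$ with accuracy $\ell^{-2}$. The constants in (7) are uniform over the family, including $D=0$, for data in bounded sets and for $|M|$ and $|\phi^{*\prime}(\xi_h)|$ bounded below.*

To leading order, (11) gives, uniformly in $D$,

$$v_h=v^*-\frac1{\Lambda t}\left\{\frac43-\frac23\beta^2\Big[\beta+\frac{\operatorname{Ai}'(\beta^2)}{\operatorname{Ai}(\beta^2)}\Big]\right\}+O(t^{\eta-1}/\ell).\tag{12}$$

The braces equal $4/3$ at $\beta=0$ and tend to $3/2$ as $\beta\to\infty$. The crossover time is $9a^2/D^3$, which is about $190$ at the value $\gamma=0.08$ studied in [1].

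The two limits of the second term follow from the analytically continued Beta integral

$$t^{-1-\alpha}\diamond t^{-1-\alpha'}=\frac{\Gamma(-\alpha)\Gamma(-\alpha')}{\Gamma(-\alpha-\alpha')}\,t^{-1-\alpha-\alpha'}\qquad(0<\alpha,\alpha'<1)\tag{13}$$

and its $\alpha'$ derivative. For fixed $D>0$, both $K$ and $K_0$ equal $(4\pi D)^{-1/2}t^{-3/2}[1+O(1/t)]$. Then $B$ drops out and $K_0\diamond(K_0\ln K_0)\simeq3/(2Dt^2)$, so we recover (1) with error $O(t^{\eta-2})$. For $D=0$ we have $K_0=-a^{-1/3}t^{-4/3}/\Gamma(-1/3)$, and obtain instead

$$v_h=v^*-\frac{4}{3\Lambda t}\left(1-\frac{2\,\Gamma(2/3)}{3\,\Gamma(1/3)}\,\frac{\ln(t/t_0)}{\Lambda(at)^{1/3}}\right)+O(t^{\eta-5/3}).\tag{14}$$

Only $t_0$ depends on the data. For the critical EFK equation, $v^*=4\sqrt2/3$, $\Lambda=\sqrt2$ and $a=\sqrt2/3$.

Three heuristic observations explain these results. The proofs, which follow, do not rely on them.

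*(i)* Seen from the leading edge, the front is a wall that imposes $m-q$ boundary conditions on $\partial_tu=a_m\partial_y^mu$. The lowest conserved moment is $\int y^qu\,dy$. The similarity solution is therefore $t^{-(q+1)/m}F(y/t^{1/m})$, with $F(z)\propto z^{m-q}$ near the wall. Its amplitude there, which must match $e^{\Lambda X}$, is $t^{-(m+1)/m}$ whatever the value of $q$.

*(ii)* After a Laplace transformation in time, the leading singularity of the problem with a wall is the sum of the small roots of $A(\nu)=s$ in the right half plane. The derivative of this sum is the singular part of the transform of $G$. This is why $G/t$ appears, even when there is no scale invariance.

*(iii)* For $m=3$ and $q=1$, a fixed wall also conserves the second moment, whose contribution is smaller by $t^{-1/3}$. A wall receding like $\ln t$ makes this moment grow like $\ln t$. This growth produces the logarithm in (14), and the initial value of the moment enters $t_0$.

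We now prove both theorems together. In the setting of Theorem 2, $q=1$ and all constants are uniform.

*(a) Bounds and notation.* Let $\phi_0$ be bounded with all its derivatives. With $\varrho=\operatorname{sech}(x-x_0)$, Gårding's inequality gives

$$\frac d{dt}\int\varrho\phi^2\le\int\varrho\,(C\phi^2-2\phi^4)\le C'-\int\varrho\phi^2 .$$

So on unit intervals $\phi$ is bounded in $L^2$, and $\|\phi^3\|_{L^1}\le C\|\phi\|_\infty$. For $t'<t\le t'+1$, Duhamel's formula yields

$$\|\phi(t)\|_\infty\le C(t-t')^{-1/4n}+C\int_{t'}^t(t-\tau)^{-1/2n}\|\phi(\tau)\|_\infty d\tau .$$

By Gronwall's lemma and parabolic smoothing, $\phi$ and all its derivatives are bounded for all time. For steep data, $\int u^2$ decreases by (4) and (5), and smoothing bounds $u$ in every Sobolev space. Hence all space and time derivatives satisfy

$$|\partial^ju|\le C_j\min(1,e^{\Lambda y}),\qquad|\partial^jS|\le C_je^{-\Lambda|y|}.\tag{15}$$

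From now on $\ell(t)=(1+t)^{1/m}$ for Theorem 1. For Theorem 2, $\ell$ is given by (9) with $1+t$ in place of $t$. Put $\kappa(t)=1/[(1+t)\ell(t)]$. Then

$$\int_0^\infty\min(1,\tau/t)\,\kappa(\tau)\,d\tau\le C/\ell(t).\tag{16}$$

We work for $0\le t\le T$ in the zone $Z=(-L,L)$, where $L\asymp T^\epsilon$, and write $\|\cdot\|$ for the norm of $L^2(Z)$. The notation $f\lesssim g$ means that, for each $\eta>0$, $f\le CT^\eta g$ once $\epsilon$ is small enough. Thus $L^C\lesssim1$. We write $\tilde O(g)$ for a term of norm $\lesssim g$, and $\doteq$ for equality up to terms that are $O(T^{-N})$ for every $N$.

Let $H(t)$ be the semigroup of $A(\partial)$ on $L^2(-L,\infty)$ with $n$ Dirichlet conditions at $-L$. By (5) it is an analytic contraction semigroup. We restrict its arguments and values to $Z$ unless stated otherwise. Cutting $u$ off near $-L$ and using (15), we get

$$u\doteq H(t)u_0-H*S,\tag{17}$$

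where $*$ is convolution in time. For $t\geq1$, the time derivative of the error is negligible too.

*(b) The propagator with a wall.* For $\operatorname{Re}s\ge0$, $s\ne0$, the polynomial $s-A(\nu)$ has no imaginary zeros. Letting $s\to+\infty$ shows that it has $n$ zeros on each side. Write

$$s-A(\nu)=b\,Q_s(\nu)R_s(-\nu),\qquad b>0,$$

with $Q_s,R_s$ monic and their zeros in the left half plane. Let $k_-(s,x)$ and $k_+(s,x)$ be the functions of $x\ge0$ with Laplace transforms $1/Q_s$ and $1/R_s$. Inverting $R_s(-\partial)$ from $+\infty$ and then $Q_s(\partial)$ from $-L$ gives the resolvent kernel

$$\hat H(s;y,y')=b^{-1}\int_{-L}^{\min(y,y')}k_-(s,y-z)\,k_+(s,y'-z)\,dz.\tag{18}$$

As $s\to0$, exactly $q$ of the roots of $A(\nu)=s$ on the right tend to zero. We call them the small roots and denote their sum by $\sigma(s)$. Thus $R_0=\nu^q\tilde R(\nu)$ with $\tilde R(0)>0$. Put $p_\pm(y)=\int_0^{y+L}k_\pm(0,x)\,dx$.

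**Lemma 1.** *For large $t$, $K\asymp\kappa$ and $|K^{(j)}|\le C_jt^{-j}\kappa$. For $t\ge0$, $\|H(t)\|\le L^C\kappa(t)$. For $t\ge1$,*

$$\|H^{(j)}(t)-b^{-1}K^{(j)}(t)\,p_-\langle p_+,\cdot\rangle\|\le L^{C_j}\,t^{-j}\kappa(t)/\ell(t).\tag{19}$$

*Proof.* We introduce a local coordinate $\zeta$. For Theorem 1, let $s=\zeta^m$. For Theorem 2, let $\zeta$ be the small root itself, so that $s=A(\zeta)$; by compactness we may work near one member of the family.

In both cases $s=O(\zeta^2)$. The coefficients of $R_s$, and hence those of the quotient $Q_s$, are analytic in a disc $|\zeta|\le2r_0$. The factor of $R_s$ formed by the roots that are not small is analytic in $s$. Therefore $R_s=R_0(1+\sigma/\nu)+O(\zeta^2)$, and the factorization gives $Q_s=Q_0(1+\sigma/\nu)+O(\zeta^2)$.

In the disc, all zeros of $Q_s$ and $R_s$ have real part at most $C|\zeta|$. For Theorem 1 this is clear. For Theorem 2 it follows from $A(\nu)=A(\zeta)$, because $|A(\nu)|\asymp|\nu|^2(D+|\nu|)$ for small $\nu$ with $\operatorname{Re}\nu\ge0$. Since $k_\pm$ are convolutions of $n$ exponentials, $\|\hat H\|\le L^Ce^{CL|\zeta|}$.

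The first-order variation of $k_\pm$ is $-\sigma\int_0^xk_\pm$. The first-order variation of the integrand in (18) is thus a total derivative in $z$. With Cauchy's estimate on circles of radius $1/L$, we obtain

$$\hat H(s)=\hat H(0)-b^{-1}\sigma\,p_-\langle p_+,\cdot\rangle+O\big(L^C|\zeta|^2e^{CL|\zeta|}\big).$$

The numerical range of the generator lies in the closed convex hull of $A(i\mathbb R)$. Outside $|\zeta|<r_0$ we can therefore tilt the inversion contour into $\operatorname{Re}s\le-c|s|$, with a resolvent bound independent of $L$. Inside, we move it to the rays $\arg\zeta=\pm\pi/m$ (or $\pm\pi/3$ for Theorem 2). The connecting arcs of $|\zeta|=r_0$ have $\operatorname{Re}s\le-c$.

On the rays, $\operatorname{Re}s\le-c|s|$, with $|s|\asymp|\zeta|^m$ or $|s|\asymp D|\zeta|^2+|\zeta|^3$ respectively. When $\ell(t)$ exceeds a large multiple of $L$, it follows that

$$\int_{\rm rays}|s|^j|\zeta|^ie^{t\operatorname{Re}s+CL|\zeta|}|ds|\le Ct^{-1-j}\ell^{-i}.$$

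The rest of the contour and the constant $\hat H(0)$ contribute at most $L^Ce^{-ct}$. At earlier times $t\le L^C$, and the estimates for $H$ are trivial.

By residues, $\hat G(s)=(2\pi i)^{-1}\int_{i\mathbb R}d\nu/[s-A(\nu)]$ is the derivative of the sum of all roots on the right. So $\hat G-\sigma'$ is analytic at $s=0$. An integration by parts shows that $-\sigma$ contributes $G/t=K$, up to exponentially small terms. This proves (19) and the upper bounds.

It remains to bound $K$ below. For Theorem 1, $\sigma=\sigma_1\zeta+\dots$ with $\sigma_1>0$. Hence $K$ has a differentiable expansion in $t^{-1/m}$ that starts with $\sigma_1t^{-1-1/m}/|\Gamma(-1/m)|$. For Theorem 2, $G=(2\pi i)^{-1}\int_{\rm rays}e^{tA(\zeta)}d\zeta+O(e^{-ct})$. Dropping the $O(\zeta^4)$ part of $A$ costs $O(t\ell^{-5})=O(\ell^{-2})$ and leaves the Airy integral $tK_0$. Derivatives are treated alike, so

$$|\partial_t^j(K-K_0)|\le C_jt^{-j}\kappa/\ell,\qquad K_0\asymp\kappa\qquad(t\ge1).\quad\square\tag{20}$$

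In particular $\int_0^\infty H\,dt=\hat H(0)$. If $Y(t)$ vanishes for $t\le0$, then (16) gives, on $[0,T]$,

$$\|H*Y-\hat H(0)Y\|\lesssim\ell(T)^{-1}\sup\big(\|Y\|+T\|\dot Y\|\big).\tag{21}$$

*(c) A substitute for the comparison principle.* The difference of two solutions of (4) solves a linear equation with the potential $\phi_1^2+\phi_1\phi_2+\phi_2^2\ge0$. The next lemma controls any such potential.

**Lemma 2.** *Let $w=f-H*(Vw)$ on $[0,T]$, with $w$ bounded and $0\le V(y,t)\le C$. Let $g(t)=1$, or $g(t)=\kappa(t+t_1)$ with $t_1\ge0$. Then $\sup\|w\|/g\lesssim\sup\|f\|/g$, uniformly in $t_1$.*

*Proof.* Assume $\|f\|\le g$. Let $\theta=L^N$, with $N$ chosen below, and put $\rho=-(e^{-t/\theta}H)*(Vw)$ and $F=w-\rho$. On the half line, $\rho$ solves $\partial_t\rho=A\rho-\rho/\theta-V(\rho+F)$ with $\rho(0)=0$, where $V=0$ outside $Z$. Hence

$$\frac12\frac d{dt}\int\rho^2+\frac1\theta\int\rho^2+c\int(\partial^n\rho)^2\le\frac14\int VF^2 .$$

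Define $[F](t)^2=\theta^{-1}\int_0^te^{-(t-\tau)/\theta}\|F(\tau)\|^2d\tau$. Since $\|\rho\|\le(2L)^n\|\partial^n\rho\|$, we get $[\rho]\le CL^n[F]$. Also $F=f-((1-e^{-t/\theta})H)*(Vw)$. Minkowski's inequality and Lemma 1 now give

$$[w](t)\le CL^n[f](t)+L^C\int_0^t\min(1,\tau/\theta)\,\kappa(\tau)\,[w](t-\tau)\,d\tau .$$

Put $\tilde g(t)=g(t+\theta)$, so that $[f]\le C\theta^2\tilde g$. With $\tilde g$ in place of $[w]$, the last integral is at most $C\tilde g(t)/\ell(\theta)$. Indeed, if $\tau\le t/2$, or $t\le t_1+\theta$, or $g=1$, then $\tilde g(t-\tau)\le C\tilde g(t)$ and (16) applies. Otherwise $\kappa(\tau)\le C\tilde g(t)$, and $\int_0^\infty\tilde g\le C/\ell(\theta)$.

For large $N$ the integral term can therefore be absorbed, and $[w]\lesssim g$. This gives $\int_{t-1}^t\|w\|\le C\theta^{1/2}[w](t)\lesssim g(t)$. Inserting this in the equation for $w$ and using $\kappa*g\le Cg$ finishes the proof. $\square$

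*(d) The amplitude $M$.* Lemma 2 with $V=\phi^2$, applied to (17), gives $\|u(t)\|\lesssim\kappa(t)$. By (15) and Hölder's inequality, for each $\eta>0$ there is $\lambda>0$ with

$$\int e^{\lambda|y|}|S|\,dy\le C(1+t)^\eta\kappa(t).\tag{22}$$

The right side is integrable in time. So the moments

$$M_j=\int y^j\Big(u_0-\int_0^\infty S\,dt\Big)dy$$

exist, and they are continuous in the data by dominated convergence.

Let $\mu$ be a small root with $\operatorname{Re}s>0$. By (15), $I(t)=\int e^{-\mu y}u\,dy$ is bounded, and $\dot I=sI-\int e^{-\mu y}S\,dy$. This yields the identity of [5] in our setting:

$$\int e^{-\mu y}u_0\,dy=\int_0^\infty e^{-st}\int e^{-\mu y}S\,dy\,dt.\tag{23}$$

Take divided differences over the $q$ small roots at fixed $s$, and let $s\downarrow0$. This shows that $M_j=0$ for $j<q$. We define

$$M=\frac{M_q}{q!\,b\tilde R(0)}.$$

The function $p_+$ is a polynomial with leading term $y^q/[q!\tilde R(0)]$, plus terms that decay exponentially in $y+L$. By (15), the latter are negligible when paired with $u_0$ or $S$. Hence

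$$b^{-1}\Big\langle p_+,\,u_0-\int_0^TS\,dt\Big\rangle=M+\tilde O(1/\ell(T)).\tag{24}$$

*(e) The asymptotic front.* Put $(\mathcal Ig)(y)=b^{-1}\int_y^\infty k_+(0,y'-y)g(y')\,dy'$, so that $Q_0(\partial)\hat H(0)=\mathcal I$. Let $\bar\psi$ be smooth, zero for $y<1$, and equal to $\int_0^yk_-(0,x)\,dx$ for $y>2$. Then $Q_0(\partial)\bar\psi=1$ for $y>2$, and $A\bar\psi$ has compact support. Moreover $Q_0(\partial)\bar\psi+\mathcal IA\bar\psi=1$ everywhere, because both sides are annihilated by $R_0(-\partial)$ and agree for $y>2$.

In this step only, let $u$ solve (4) with datum $\bar\psi$. By (a), $\phi$ is bounded with all derivatives. The function $w=\partial_tu$ solves $\partial_tw=Aw-3\phi^2w$ with Schwartz data, so it obeys the first bound in (15). Since $|u-\bar\psi|\le Ct$, the potential is negligible for $y>L$. Thus $w\doteq Hw(0)-H*(3\phi^2w)$, and Lemma 2 gives $\|w(t)\|\lesssim\kappa(t)$.

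Consequently $u$ converges to a stationary solution $\psi^*=e^{\Lambda y}\phi^*$, with $\|u(t)-\psi^*\|\lesssim1/\ell(t)$. The profile $\phi^*$ is bounded with all derivatives. Since $\|\psi^*\|\lesssim1$, the function $\psi^*$ grows at most polynomially, and by the stationary equation so do its derivatives.

Let $S^*=\phi^{*2}\psi^*$. The identity $u-\bar\psi\doteq H*(A\bar\psi-S)$ at time $T$ gives

$$\psi^*=\bar\psi+\hat H(0)(A\bar\psi-S^*)+\tilde O(1/\ell(T)).$$

Apply $Q_0(\partial)$ in the sense of distributions and let $T\to\infty$:

$$Q_0(\partial)\psi^*+\mathcal IS^*=1.\tag{25}$$

For a fixed equation, $Q_0$ is $\nu^{m-q}$ times a real monic polynomial with zeros in the open left half plane. So (25) gives the tail stated in Theorem 1.

Write $U_X=e^{\Lambda y}\phi^*(y-X)$ and $S_X=e^{\Lambda y}\phi^*(y-X)^3$. We translate (25) and invert $Q_0(\partial)$ from $-L$. For $|X|\le C\ln T$ this gives

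$$U_X+\hat H(0)S_X\doteq e^{\Lambda X}p_- .\tag{26}$$

*(f) Convergence.* Return to steep data, and assume $M>0$ by symmetry. In this step $\kappa$ and $\ell$ are evaluated at $T$. Let $X(t)$ satisfy $e^{\Lambda X}\asymp\kappa(t)$ and $|X^{(j)}|\le C_jt^{-j}$ for $j\ge1$. Let $\chi$ be a smooth function of $t/T$ that rises from $0$ to $1$ on $[T/4,T/2]$, and put $\chi_1(t)=\chi(4t)$. Then (17) can be rewritten as

$$\chi(u-U_X)\doteq\chi F-\Delta-H*[\chi(S-S_X)],\tag{27}$$

where

$$F=Hu_0-H*[(1-\chi_1)S]-H*[\chi_1S_X]-U_X,$$

$$\Delta=\int_0^t[\chi(t)-\chi(t-\tau)]H(\tau)Y(t-\tau)\,d\tau,\qquad Y=\chi_1(S-S_X).$$

Here $S-S_X=V(u-U_X)$ with $0\le V\le C$. By (16),

$$\|\Delta\|\lesssim\ell^{-1}\sup\|Y\|,\qquad\|\dot\Delta\|\lesssim\ell^{-1}\sup\big(\|Y\|/T+\|\dot Y\|\big).\tag{28}$$

On $[T/4,T]$, the first two terms of $F$ involve $H$ only at times of order $T$. Replacing $H(t-\tau)$ by $H(t)$ there costs $\lesssim(\kappa/T)\int_0^T\tau\kappa(\tau)\,d\tau\lesssim\kappa/\ell$. We then use (19) and (24) on these two terms, and (21) and (26) on the other two. The result is

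$$F=\big(MK(t)-e^{\Lambda X(t)}\big)p_-+\tilde O(\kappa/\ell).$$

Also $\|\Delta\|\lesssim\kappa/\ell$. For $e^{\Lambda X}=MK$, Lemma 2 with $g=1$ therefore gives

$$\|u-U_X\|\lesssim\kappa/\ell\qquad\text{for }t\asymp T.\tag{29}$$

Estimates of this kind can be differentiated.

**Lemma 3.** *Let $X$ be as above. If $\|u-U_X\|\lesssim\kappa\ell^{-k}$ for $t\asymp T$, then $\|\partial_t(u-U_X)\|\lesssim\kappa\ell^{-k}/T$, and $X$ tracks $\phi^*$ with accuracy $\ell^{-k}$.*

*Proof.* Equations (27) and (28) give $\|\chi F\|\lesssim\kappa\ell^{-k}$. By Lemma 1, $\|\partial_t^j(\chi F)\|\lesssim T^{-j}\kappa$ for every $j$. Interpolation with large $j$ yields $\|\partial_t(\chi F)\|\lesssim\kappa\ell^{-k}/T$. Since $\phi^{*\prime}$ is bounded and $\dot X=O(1/T)$,

$$\partial_t[\chi(S-S_X)]=3\phi^2\,\partial_t[\chi(u-U_X)]+O(|u-U_X|/T).$$

We differentiate (27) and apply Lemma 2 with $V=3\phi^2$:

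$$\sup_{[T/2,T]}\|\partial_t(u-U_X)\|\lesssim\frac{\kappa}{\ell^kT}+\frac1\ell\sup_{[T/16,T]}\|\partial_t(u-U_X)\|.$$

The last supremum is $\lesssim1$, and $\ell$ is at least a fixed power of $T$. Finitely many iterations with the same $L$ prove the first claim.

Now multiply both estimates by $e^{-\Lambda y}\asymp e^{-\Lambda\xi}/\kappa$, where $\xi=y-X$. On unit intervals in $\xi\ge\xi_0$, this bounds $\phi-\phi^*(y-X)$ and its time derivative at fixed $y$ in $L^2$, by $t^\eta\ell^{-k}$ and $t^{\eta-1}\ell^{-k}$ respectively. Beyond $y=L$ both are negligible. All spatial derivatives are bounded, so interpolation gives the same bounds in $C^1$. Finally $v_h-v^*=-\partial_t\phi/\partial_y\phi$ in the comoving frame, and (7) follows. $\square$

With (29), this proves the tracking statement of Theorem 1, and hence (8).

*(g) The second term.* We are now in the setting of Theorem 2. Put $J_i(t)=\int y^iS\,dy$. Letting $y\to-\infty$ in (25) shows that $J^*:=\int S^*dy=b\tilde R(0)$, so $M=M_1/J^*$. Define $\tilde X(t)$ by $J_0=J^*e^{\Lambda\tilde X}$, which is possible for large $t$ by (29).

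We first show that the profile follows $\tilde X$ adiabatically:

$$\|u(T)-U_{\tilde X(T)}\|\lesssim\kappa(T)/T.\tag{30}$$

The function $\Phi=Q_0(\partial)u+\mathcal IS$ satisfies $b\tilde R(-\partial)\partial_y\Phi=\partial_tu$. The inverse of $\tilde R(-\partial)$ on bounded functions has an exponentially decaying kernel. Lemma 3, applied with $2L$, therefore gives $\|\partial_y\Phi\|\lesssim\kappa/T$. Also $\Phi(-L)\doteq J_0/J^*$. Inverting $Q_0(\partial)$ gives

$$u+\hat H(0)S=e^{\Lambda\tilde X}p_-+\tilde O(\kappa/T).$$

By (26), the difference $w$ in (30) thus obeys $w=\tilde O(\kappa/T)-\hat H(0)Vw$, with $0\le V\le C$. By (21), $\chi w=\tilde O(\kappa/T+\|w\|/\ell)-H*(V\chi w)$. Lemma 2 now proves (30).

It remains to compute $J_0$ from (23), which extends to small imaginary $s$ by (22). We say that $f$ has *order* $j$ if, for every $\eta>0$,

$$|f|+(1+|t|)|\dot f|\le C(1+|t|)^{\eta-1}\ell(|t|)^{-j}.$$

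By Lemma 3, (22) also holds for $(1+t)\partial_tS$. So the $J_i$ have order 1 on $t\ge0$. If $f$ and $g$ have orders $i,j\in\{1,2\}$, then (10) gives $f\diamond g=O(t^{\eta-1}\ell^{-i-j})$. We write $\approx$ for equality up to $O(t^\eta\kappa\ell^{-2})$, an error that includes $\kappa/t$.

For small $\mu$ with $\operatorname{Re}\mu\ge0$, we have $|\mu A'(\mu)|\asymp|A(\mu)|\asymp|\mu|^2(D+|\mu|)$. Differentiating $A(\mu)=i\omega$ repeatedly gives

$$|\partial_\omega^N\mu|\le C_N|\omega|^{-N}/\ell(1/|\omega|).$$

Let $\Theta(\omega)$ be a smooth even cutoff of small support, equal to 1 near 0. Let $E_j(t)$ be the inverse Fourier transform of $\Theta\mu^j$. Splitting the integral at $|\omega|\asymp1/|t|$ and integrating the outer part by parts shows that $E_j$ has order $j$. For $j\geq1$ its integral vanishes, while $E_0$ is a Schwartz function of integral 1.

In the same way, $\Theta\,(e^{-\mu y}-1+\mu y-\mu^2y^2/2)$ gives a kernel of order 3 and integral zero. Its constant is at most $Ce^{\lambda|y|}$ if the support of $\Theta$ is small enough, so (22) applies.

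Since $\hat G-\mu'$ is analytic at $0$, the function $-tE_1$ differs from $E_0*G$ by a Schwartz function. All higher moments of $E_0$ vanish. Hence $E_1$ decays rapidly as $t\to-\infty$, and $E_1+K$ decays rapidly as $t\to+\infty$, with derivatives.

For a kernel $E$ of integral zero and a function $J$ supported in $t\ge0$, splitting the convolution at $t/2$ gives exactly

$$E*J=E(t)\int_0^\infty J\,d\tau+E\diamond J+\int_{-\infty}^0E(\tau)[J(t-\tau)-J(t)]\,d\tau.\tag{31}$$

Let $J$ have order 1. The last term is $\approx0$ for $E=E_1$, and the last two terms are $\approx0$ if $E$ has order 2 or 3. The same splitting gives $E_2\approx E_1*E_1\approx E_1\diamond E_1$, and clearly $E_0*J_0\approx J_0$.

We now multiply (23) by $\Theta$, expand $e^{-\mu y}$ to second order, and invert the Fourier transform. With (31), this yields

$$J_0\approx-M_1E_1+\tfrac12M_2\,E_1\diamond E_1+E_1\diamond J_1 .\tag{32}$$

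Put $\bar y=\int yS^*dy/J^*$. By (20), (29) and Lemma 3, the two functions

$$E_1+K_0\qquad\text{and}\qquad J_1-M_1K_0\big[\bar y+\Lambda^{-1}\ln(MK_0)\big]$$

have order 2 for $t\ge1$. The range $\tau<1$ in (10) contributes only $O(t^\eta\kappa/t)$. So (32) becomes

$$e^{\Lambda\tilde X}\approx M\Big\{K+K_0\diamond\big[K_0(B-\Lambda^{-1}\ln K_0)\big]\Big\},\qquad B=\frac{M_2}{2M_1}-\bar y-\frac{\ln|M|}\Lambda .$$

Taking logarithms, $\tilde X$ agrees with the function $X$ of (11) up to $O(t^\eta\ell^{-2})$. By (30), $\|u-U_X\|\lesssim\kappa\ell^{-2}$. This $X$ has the derivative bounds required in (f), because $|K_0^{(j)}|\le C_jt^{-j}K_0$. Lemma 3 with $k=2$ completes the proof of Theorem 2.

*(h) Genericity.* It remains to prove the last two statements of Theorem 1. Openness follows from the continuity of $M$. For the rest we use two families of bumps at a large distance $d$:

- $\psi_d=d^{-1}\psi(y/d)$, with $\psi\in C_c^\infty(1,2)$ and $\int y^q\psi=1$;
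- if $q\le m/2$, $\psi_d=\psi(y-d)$, with $\psi\in C_c^\infty$.

For both we claim that, when $T\ge d^m$ and $\psi_d$ is not restricted to $Z$,

$$\|H(t)\psi_d\|\lesssim d^q\kappa(t+d^m).\tag{33}$$

If $d\le4T^\epsilon$, take $L=8T^\epsilon$ and use Lemma 1. Otherwise take $L=T^\epsilon$, so that $\psi_d$ vanishes on $Z$. In the $\zeta$ disc we have $|k_+(s,x)|\le C(1+x)^{q-1}e^{C|\zeta|x}$. Cauchy's estimate with radius $1/d$ gives

$$\|[\hat H(s)-\hat H(0)]\psi_d\|\lesssim d^q|\zeta|e^{Cd|\zeta|}.$$

The contour of Lemma 1 then proves (33) for $t\ge d^m$.

For $t\le d^m$, it suffices to show that $\int\|\hat H(i\omega)\psi_d\|\,d\omega\lesssim d^{q-1-m}$. For the first family, $\hat H(s)\psi_d=s^{-2}\hat H(s)A^2\psi_d$ on $Z$, and $A^2\psi_d$ is $O(d^{-2m})$ in $L^1$ and $L^2$. So the integrand is $\lesssim d^{q-1}\min(1,d^{-2m}\omega^{-2})$, which suffices.

For the second family, $q\le m/2$ implies that the small roots have $|\arg\mu|\le\pi/2-\pi/2m+o(1)$. So the integrand is $\lesssim d^{q-1}e^{-cd|\omega|^{1/m}}$ for small $\omega$, and $\lesssim d^{n-1}e^{-cd|\omega|^{1/2n}}$ elsewhere. This proves (33).

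Compare the solutions with data $u_0$ and $u_0+d^{-N}\psi_d$, for fixed $N\ge0$. By (33) and Lemma 2, their difference is $\lesssim d^{q-N}\kappa(t+d^m)$. Taking $T=t+d^m$ and integrating over $t$, we find that $M_j$ changes by

$$d^{-N}\Big[\int y^j\psi_d\,dy+O(d^{q-1+\eta})\Big].\tag{34}$$

For the first family and $j=q$, this is $d^{q-N}[1+o(1)]\ne0$. For large $N$ the perturbation is small in any given finite set of seminorms. This proves density.

For the second family, take $u_0=0$, $N=0$ and $\psi=e^{\Lambda x}\phi_0$. Then $M_q=d^q[\int\psi+o(1)]\ne0$. The corresponding datum is a translate of $e^{-\Lambda d}\phi_0$. A translation only multiplies $M_q$ by a positive factor, because the lower moments vanish. This completes the proof of Theorem 1.

For $q=1$, Eq. (34) also gives $B=d/2+O(d^\eta)$ along this family. So the time $t_0$ in (14) does depend on the data.

In summary, the lag of a pulled front is set by the Green's function of the linearized equation through $e^{\Lambda X}\propto G(t)/t$. The familiar coefficient $3/2$ is the case $m=2$ of $(m+1)/m$, and Eq. (11) continues both terms of (1) uniformly to the point where $D$ vanishes. Our results describe the front and the region ahead of it. They do not address the distant wake or the exceptional data with $M=0$. The pattern forming side $\gamma>1/12$ of the crossover, where $G$ changes sign, is not treated here.

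---

[1] U. Ebert and W. van Saarloos, arXiv:patt-sol/9707004; Phys. Rev. Lett. **80**, 1650 (1998).

[2] U. Ebert and W. van Saarloos, Physica D **146**, 1 (2000).

[3] M. Bramson, Mem. Amer. Math. Soc. **44**, No. 285 (1983).

[4] J. Nolen, J.-M. Roquejoffre and L. Ryzhik, *Refined long time asymptotics for Fisher-KPP fronts*, arXiv:1607.08802.

[5] J. Berestycki, É. Brunet and B. Derrida, arXiv:1705.08416; *A new approach to computing the asymptotics of the position of Fisher-KPP fronts*, arXiv:1802.03262.

[6] C. Graham, *Precise asymptotics for Fisher-KPP fronts*, arXiv:1712.02472.

[7] M. Avery and A. Scheel, *Universal selection of pulled fronts*, arXiv:2012.06443.

[8] M. Avery and L. Garénaux, *Spectral stability of the critical front in the extended Fisher-KPP equation* (2021).

[9] M. Avery, M. Holzer and A. Scheel, *Selection mechanisms in front invasion*, arXiv:2512.07764.

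[10] G. T. Dee and W. van Saarloos, Phys. Rev. Lett. **60**, 2641 (1988).

[11] J. Liu and M. Zhang, *The minimal position of a stable branching random walk*, arXiv:1712.08979.

[12] F. Hamel, J. Nolen, J.-M. Roquejoffre and L. Ryzhik, Netw. Heterog. Media **8**, 275 (2013).

[13] U. Ebert, W. Spruijt and W. van Saarloos, *Pattern forming pulled fronts: bounds and universal convergence*, arXiv:nlin/0312010.

[14] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Chaps. XII and XVIII.
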